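# Discretization of Diffusions with State-Dependent Noise: Near-Optimal Rates without Convexity or Smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the Euler–Maruyama scheme for a $d$-dimensional diffusion whose covariance depends on the state. We assume that the drift and the covariance are Lipschitz and that the covariance is bounded below. With step size $\eta$, reduced near the terminal time $T$, the KL divergence between the scheme and the diffusion at time $T$ is $\tilde O(\eta^2 dT)$ whenever the coefficients have second moments of the natural size. Neither contractivity nor second derivatives are needed. The bound is sharp in $\eta$, $d$ and $T$ up to logarithms, and it is false for constant steps. This answers a question of Mou, Flammarion, Wainwright and Bartlett. It also gives an $\tilde O(\sqrt d/\varepsilon)$ iteration bound for the mirror Langevin algorithm under dissipativity and a log-Sobolev inequality.

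## 1 Introduction

Many methods for sampling and learning are built on a diffusion whose noise depends on its position. Such a process solves the Itô equation
$$dX_t=b(X_t)\,dt+a(X_t)^{1/2}\,dB_t, \tag{1}$$
where $B$ is a Brownian motion in $\mathbb R^d$, $b$ is the drift and $a$ is the covariance. The choice $a=I$, $b=-\frac12\nabla U$ is the Langevin diffusion. Other choices give mirror Langevin dynamics [ZPFP20], Langevin dynamics with a position-dependent preconditioner [GC11], and diffusions designed for global optimization [EMS18]. In practice, one runs the Euler–Maruyama scheme
$$\hat X_{k+1}=\hat X_k+\eta_k\, b(\hat X_k)+\sqrt{\eta_k}\;a(\hat X_k)^{1/2}\xi_k, \tag{2}$$
with step sizes $\eta_k$ and independent standard Gaussian vectors $\xi_k$.

For additive noise ($a=I$), the error of this scheme can be controlled over long times without convexity. Dalalyan [Dal17] used Girsanov's theorem to bound the Kullback–Leibler (KL) divergence at time $T$ by $O(\eta dT)$. Mou, Flammarion, Wainwright and Bartlett [MFWB19] compared Fokker–Planck equations instead, and obtained $O(\eta^2d^2T)$ when $\nabla b$ is Lipschitz. Such bounds are polynomial in $d$ and $T$, so they transfer results about the diffusion to the algorithm. The paper [MFWB19] ends by asking about diffusions whose covariance varies with the location.

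Each of the usual arguments meets an obstacle there. Girsanov's theorem does not apply, because the diffusion and the scheme have different quadratic variations. The Fokker–Planck argument needs derivatives of the log-density of the scheme, and the known estimates require smooth coefficients and do not track $d$ and $T$. Synchronous coupling gives only order $1/2$, with exponential growth in $T$ unless the dynamics contract. Is there, for a general elliptic diffusion, a bound of the correct order in $\eta$ with the correct dependence on dimension and time?

**Our contributions:** We show that there is, and that Lipschitz coefficients suffice. The KL error is $\tilde O(\eta^2dT)$ on a mesh with $O(T/\eta+\log d)$ steps that is refined near time $T$ (Theorem 1). The refinement cannot be dropped: with constant steps, the error can be of order $\eta d/\log(1/\eta)$. We also prove that the exponents of $\eta$, $d$ and $T$ are sharp (Theorem 3).

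The core of the proof is a Wasserstein bound of order $\eta\sqrt d$, up to logarithms, over a unit of time (Theorem 2). We interpolate between step sizes $h$ and $h/2$, and show that the law of the iterate moves at a speed governed by *partial sums* of the errors in the coefficients. These sums are much smaller than their terms suggest. The argument uses only first derivatives of the coefficients, and all of its constants are independent of the dimension.

| Paper | Noise | Coefficients | Needs contraction | Metric | Error |
|---|---|---|---|---|---|
| [Dal17] | additive | Lipschitz | No | $\sqrt{\mathrm{KL}}$ | $\sqrt{\eta dT}$ |
| [MFWB19] | additive | Lipschitz Jacobian | No | $\sqrt{\mathrm{KL}}$ | $\eta d\sqrt T$ |
| [PW26] | additive | Lipschitz | Yes | $W_2$ | $\eta\sqrt d$ |
| [AJK15] | elliptic | $C^2$ | No | $W_2$ | $C(d,T)\,\eta\sqrt{\log(1/\eta)}$ |
| [LWW24] | elliptic | smooth | No | $\sqrt{\mathrm{KL}}$ | $C(d,T)\,\eta$ |
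| [LTVW22] | state-dependent | Lipschitz | Yes | $W_2$ | $\sqrt{\eta d}$ |
| This paper | elliptic | Lipschitz | No | $\sqrt{\mathrm{KL}}$ | $\eta\sqrt{dT}\log^2(1/\eta)$ |

*Table 1. Error bounds for the Euler–Maruyama scheme, with regularity constants suppressed. The last row uses the graded mesh of Section 2.1.*

**Related work:** For state-dependent noise and smooth coefficients, first-order accuracy is known for densities [BT96], in Wasserstein distance [AJK15], and in the square root of the KL divergence [LWW24]. Pagès and Panloup [PP23] prove long-time bounds with decreasing steps under a contraction hypothesis. For Hölder coefficients, parametrix methods give half the Hölder exponent as the order for densities [KM17].

For the mirror Langevin algorithm, the bounds in [ZPFP20, Jia21] contain a bias that does not vanish with the step size. The bias does vanish for variants that simulate the diffusion part exactly [AC21, Jia21]. Li, Tao, Vempala and Wibisono [LTVW22] analyze the algorithm itself and obtain $\tilde O(d/\varepsilon^2)$ steps in $W_2$. They need contraction but not ellipticity.

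For additive noise and strongly convex potentials, Pedrotti and Whalley [PW26] recently proved first-order Wasserstein bias without second derivatives of the drift. They exploit cancellation among local errors, as we do, but through spectral calculus at stationarity. See [CCLZ26] for midpoint methods in that setting. Other recent work replaces discretization by exact simulation [BJL26, CCRZ26], or samples smooth Gibbs measures with subpolynomially many queries without following a prescribed diffusion [Ope26, GYH+26].

Several of our tools are borrowed. The dyadic decomposition in Section 5 is the one behind the stochastic sewing lemma [Lê20] and its use for quadrature errors [DGL23]. Lemma 3 is a discrete form of the energy estimate for backward SDEs [PP90]. The passage from Wasserstein distance to KL divergence follows Altschuler and Chewi [AC24] and uses Wang's log-Harnack inequality [Wan11]. The last step of the scheme is treated by an entropy computation as in [BRS16]. Meshes refined near the terminal time are a familiar device for irregular test functions [Gei02].

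**Notation:** We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix, and $\langle\cdot,\cdot\rangle$ for the inner product. For a random vector or matrix $Z$, we put $\|Z\|=(\mathbb E|Z|^2)^{1/2}$. The transition kernel of (1) is $P_t$. The laws of the diffusion and of the scheme at time $T$ are $\pi_T$ and $\hat\pi_T$; both start from a law $\pi_0$ with finite second moment. The class $C_b^\infty$ consists of smooth functions that are bounded along with all their derivatives. The letters $C,c$ denote positive universal constants that may change from line to line, and $\tilde O$ hides logarithmic factors.

## 2 Main Results

We state the assumptions and results first, and then outline the proof.

### 2.1 Statement of main results

**Assumption 1 (Lipschitz drift).** $|b(x)-b(y)|\le L|x-y|$ for all $x,y\in\mathbb R^d$.

**Assumption 2 (Lipschitz elliptic covariance).** The matrix $a(x)$ is symmetric, $a(x)\succeq I$, and $|a(x)-a(y)|\le\sqrt L\,|x-y|$ for all $x,y\in\mathbb R^d$.

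The lower bound $I$ is a normalization. The Lipschitz condition is in Frobenius norm. It holds when $a=\sigma\sigma^\top$ for a bounded $\sigma$ satisfying Itô's usual condition. It also holds, with $L$ independent of $d$, when $a$ is diagonal and the $a_{ii}$ are uniformly Lipschitz functions of $x_i$. We do not assume that $a$ is bounded.

The dimension enters the leading constants only through
$$V(x):=\operatorname{tr}a(x)+\frac{|b(x)|^2}{L},\qquad \bar V:=\max_k\mathbb E\,V(\hat X_k).$$

**The graded mesh.** Fix $T\ge1/L$ and $0<\eta\le 1/(2L)$, and put
$$M=\lceil LT\rceil,\qquad \tau=\frac{T}{M+1},\qquad J=\Big\lceil\log_2\frac{d}{(L\eta)^2}\Big\rceil .$$
Divide $[0,T]$ into consecutive blocks of lengths
$$\tau_1=\dots=\tau_M=\tau,\qquad \tau_{M+i}=2^{-i}\tau\quad(1\le i\le J),$$
followed by a single step of length $\delta=2^{-J}\tau$. Cut block $j$ into $n_j=\lceil\tau_j^{1/3}\tau^{2/3}/\eta\rceil$ equal steps. Every step has length at most $\eta$, and there are at most $3T/\eta+J+2$ steps in all.

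**Theorem 1.** *Under Assumptions 1 and 2, the scheme (2) on the graded mesh satisfies*
$$D_{\mathrm{KL}}(\hat\pi_T\|\pi_T)\le C\,L^3\eta^2\,T\,\bar V\,\log^4\frac1{L\eta}. \tag{3}$$

The moment $\bar V$ is controlled by the growth condition used in [MFWB19].

**Assumption 3 (Distant dissipativity).** There are $\mu,\beta>0$ with $\langle b(x),x\rangle\le-\mu|x|^2+\beta$ for all $x$.

Under this condition and for $\eta\le\mu/(4L^2)$, Appendix C shows that
$$\bar V\le CV_\star,\qquad V_\star:=L\,\mathbb E|X_0|^2+\frac L\mu\big(\beta+V(0)\big)+\frac{L^2}{\mu^2}\,d. \tag{4}$$
In the usual scaling $V_\star=O(d)$, and (3) reads $\tilde O(\eta^2dT)$. No regularity of the initial law is needed.

Theorem 1 is derived from the following bound, which holds for constant steps.

**Theorem 2.** *Under Assumptions 1 and 2, run (2) from $x$ for $n\ge1$ steps of size $h$, where $nh\le1/L$. Then*
$$W_2\big(\mathrm{Law}(\hat X_n),\,P_{nh}(x,\cdot)\big)\le C\,h\,\log^2(2n)\,\sqrt{L\,V(x)}. \tag{5}$$

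The next result shows that the powers in (3) are correct and that the mesh has to be refined.

**Theorem 3.** *Each of the following holds for some diffusion satisfying Assumptions 1 and 2 and some initial law, with $\bar V\le Cd$.*

*(a) Let $d$ be even and $L=2$. For all $T\ge2$ and $\eta\le1/4$, the graded mesh has $D_{\mathrm{KL}}(\hat\pi_T\|\pi_T)\ge c\,\eta^2dT$.*

*(b) Let $L=T=1$. Every deterministic mesh with $N$ steps has $D_{\mathrm{KL}}(\hat\pi_T\|\pi_T)\ge c\,d/N^2$.*

*(c) Let $L=1$ and fix $\eta\le c$. Every deterministic mesh whose last step has length at least $\eta$ has $D_{\mathrm{KL}}(\hat\pi_T\|\pi_T)\ge c\,\eta d/\log(1/\eta)$.*

When the diffusion mixes, we obtain a guarantee for sampling.

**Corollary 1.** *Suppose that Assumptions 1–3 hold and that the diffusion is reversible for a law $\gamma$. Suppose that, for some $0<\rho\le L$, the log-Sobolev inequality*
$$\mathrm{Ent}_\gamma(f^2)\le\frac2\rho\int\langle\nabla f,a\nabla f\rangle\,d\gamma$$
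*holds. Then on the graded mesh with $\eta\le\mu/(4L^2)$,*
$$D_{\mathrm{KL}}(\hat\pi_T\|\gamma)\le e^{-\rho T/4}D_{\mathrm{KL}}(\pi_0\|\gamma)+C\,\frac{L^3\eta^2}{\rho}\,V_\star\log^4\frac1{L\eta}. \tag{6}$$
*In particular, if $D_{\mathrm{KL}}(\pi_0\|\gamma)<\infty$ and $\varepsilon\in(0,1)$, then $\tilde O\big((L/\rho)^{3/2}\sqrt{V_\star}/\varepsilon\big)$ steps suffice for $D_{\mathrm{KL}}(\hat\pi_T\|\gamma)\le\varepsilon^2$.*

The mirror Langevin algorithm for a target $e^{-U}$ and a mirror map $\phi$ is the scheme (2) in the variable $y=\nabla\phi(x)$, with $b(y)=-\frac12\nabla U(x)$ and $a(y)=\nabla^2\phi(x)$. Corollary 1 therefore gives it an $\tilde O(\sqrt d/\varepsilon)$ bound in KL divergence, with no convexity of $U$.

As an example, take the quartic model
$$U(x)=\sum_i \frac{x_i^4}{12}+\frac12\langle x,Kx\rangle,\qquad \phi(x)=\sum_i\Big(\frac{x_i^2}2+\frac{x_i^4}{12}\Big),$$
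where $K$ is any symmetric matrix of bounded spectral norm. Here $\nabla U$ is not Lipschitz. But $b(y)=-\frac12(y+(K-I)x)$ and $a(y)=\mathrm{diag}(1+x_i^2)$, and $x_i^2\le|3y_i|^{2/3}$. So Assumptions 1–3 hold with $L=1+\frac12\|K\|_{\mathrm{op}}$, $\mu=1/8$ and $\beta=O(d)$.

### 2.2 Overview of proof

Replacing $X_t$ by $\sqrt L\,X_{t/L}$ leaves $V$ unchanged and reduces everything to $L=1$. We assume this in Sections 3–6 and Appendices A and B. Put $F=(b,a)$, which is $\sqrt2$-Lipschitz, and $D=\sqrt V$.

Mollifying $F$ preserves Assumptions 1 and 2. As the mollification is removed, the diffusion and the scheme converge in $L^2$. In proving Theorem 2, we may therefore assume that $F$ is smooth and that its derivatives of every order $k\ge1$ are bounded. Bounds on the higher derivatives will not enter any estimate.

**Step 1:** We interpolate between step sizes $h$ and $h/2$. Fix $n$ with $nh\le1$ and a parameter $\theta\in[0,1]$. Starting from $Y_0=x$, define a Markov chain by
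$$\begin{aligned}
Y_j'&=Y_j+\tfrac h2\,b(Y_j)+\sqrt{h/2}\;a(Y_j)^{1/2}\xi_j,\\
(\tilde b_j,\tilde a_j)&=\theta F(Y_j)+(1-\theta)F(Y_j'),\\
Y_{j+1}&=Y_j'+\tfrac h2\,\tilde b_j+\sqrt{h/2}\;\tilde a_j^{1/2}\zeta_j,
\end{aligned}\tag{7}$$
where the $\xi_j,\zeta_j$ are independent standard Gaussian vectors. In law, one transition is an Euler step of size $h$ if $\theta=1$, and two Euler steps of size $h/2$ if $\theta=0$. The derivative in $\theta$ of the mean and covariance of the second half-step is
$$\Delta_j=(\Delta_j^b,\Delta_j^a):=\tfrac h2\big(F(Y_j)-F(Y_j')\big).$$
Let $\Omega(s)$ be the largest value of $\|\sum_{j\in I}\Delta_j\|$ over intervals $I\subset\{0,\dots,n-1\}$ with at most $s$ elements.

**Proposition 1.** *For $1\le m\le n$ and $\varphi\in C_c^\infty(\mathbb R^d)$,*
$$\Big|\frac{d}{d\theta}\mathbb E\varphi(Y_m)\Big|\le C\,\|\nabla\varphi(Y_m)\|\Big(\Omega(n)+\sum_{s}\frac{\Omega(s)}{\sqrt{sh}}\Big), \tag{8}$$
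*where the sum is over the powers of two $s=1,2,4,\dots$ that are at most $n$.*

**Step 2:** We bound the partial sums in terms of the error we are trying to estimate,
$$\mathcal E(h,n):=\sup_{x\in\mathbb R^d,\ \theta\in[0,1],\ j\le n}\frac{W_2\big(\mathrm{Law}(Y_j),P_{jh}(x,\cdot)\big)}{D(x)}.$$

**Proposition 2.** *For $1\le s\le n$,*
$$\Omega(s)\le C\,D(x)\Big(h\sqrt{sh}\,\log(2s)+sh\,\mathcal E(h,n)\Big). \tag{9}$$

When (9) is inserted in (8), the unknown $\mathcal E(h,n)$ appears with a factor $\sqrt{nh}$. It can be absorbed over a short horizon, and Theorem 2 follows.

**Step 3:** The diffusion smooths out a Wasserstein error $\epsilon$ within time $t$, at a KL cost of order $\epsilon^2/t$. We pay for the error of each block during the next block. These costs add, which gives linear growth in $T$. The final step has no block after it and is handled separately.

## 3 Interpolation and Gradient Estimates

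For matrices $A,A'\succeq I$, the difference $S=A^{1/2}-A'^{1/2}$ satisfies $A^{1/2}S+SA'^{1/2}=A-A'$. Taking the inner product with $S$ gives
$$|A^{1/2}-A'^{1/2}|\le\tfrac12|A-A'|. \tag{10}$$
Hence $D=|(b,a^{1/2})|$ is $2$-Lipschitz. Note also that $D\ge\sqrt d$.

Call $Z$ an *$h$-approximation* if $dZ_t=\tilde b_t\,dt+\tilde a_t^{1/2}dB_t$, where $(\tilde b_t,\tilde a_t)$ is a deterministic convex combination of the values of $F(Z_s)$ at two deterministic times $s\in[(t-h)_+,t]$. The chain (7) and the Euler scheme with step $h$ are $h$-approximations observed on a grid. The diffusion itself is a $0$-approximation.

**Lemma 1.** *Let $Z$ be an $h$-approximation with $Z_0=x$, and let $X$ solve (1) with $X_0=y$ and the same Brownian motion. For $0\le s\le t\le1$:*

*(a) $\|D(Z_t)\|\le CD(x)$ and $\|Z_t-Z_s\|\le CD(x)\sqrt{t-s}$;*

*(b) $\|Z_t-X_t\|\le C\big(|x-y|+\sqrt{ht}\,D(x)\big)$;*

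*(c) $W_2\big(P_s(x,\cdot),P_t(x,\cdot)\big)\le CD(x)(\sqrt t-\sqrt s)$.*

The proof is in Appendix A. Part (b) shows that $\mathcal E(h,n)\le C\sqrt h$, and that $P_t$ expands $W_2$ by at most a constant factor for $t\le1$. It also shows that a single Euler step of length $t$ from $x$ has $L^2$ error at most $CtD(x)$.

Let $Q$ be the transition operator of the chain $(Y_j)$, and let $\mathcal F_j=\sigma(\xi_i,\zeta_i:i<j)$. Under our smoothness convention, $Q$ maps $C_b^\infty$ into itself. Define $Rf:=\nabla Qf-Q\nabla f$. We write $\mathrm{Var}_y$ for the variance given $Y_0=y$, summed over coordinates.

**Lemma 2.** *For real-valued $f\in C_b^\infty$ and all $y$,*
$$|\nabla Qf(y)|^2\le\frac Ch\,\mathrm{Var}_y f(Y_1), \tag{11}$$
$$|Rf(y)|\le C\sqrt h\,\big(\mathrm{Var}_y\nabla f(Y_1)\big)^{1/2}+Ch\,|Q\nabla f(y)|. \tag{12}$$

*Proof.* Fix a unit vector $v$. The joint density of $(Y_0',Y_1)$ is a product of two Gaussian densities. The Fisher information of $\mathcal N(m,\Sigma)$ in the direction $(\dot m,\dot\Sigma)$ is
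$$\langle\dot m,\Sigma^{-1}\dot m\rangle+\tfrac12|\Sigma^{-1/2}\dot\Sigma\Sigma^{-1/2}|^2.$$
When $y$ moves in the direction $v$, the first factor contributes at most $\frac2h(1+\frac h2)^2+\frac12$. The second contributes at most $\frac h2+\frac12$. The score of the joint density is thus centered with variance at most $6/h$. Since $\partial_vQf(y)$ is the covariance of $f(Y_1)$ with this score, (11) follows from the Cauchy–Schwarz inequality.

For (12), let $v'$ and $v_1$ be the derivatives of $Y_0'$ and $Y_1$ with respect to $y$ in the direction $v$, for fixed noise. Then
$$v'=v+\tfrac h2\,\partial_vb(y)+\sqrt{h/2}\;\partial_v(a^{1/2})(y)\,\xi_0,\qquad v_1=v'+\tfrac h2\,w+\sqrt{h/2}\;W\zeta_0 .$$
Here the vector $w$ and the matrix $W$ are independent of $\zeta_0$. By (10), both have norm at most $\max(1,|v'|)$. Since $\mathbb E|A\xi_0|^2=|A|^2$ for a fixed matrix $A$, we obtain $\|v_1-v\|\le C\sqrt h$ and $|\mathbb Ev_1-v|\le Ch$. Finally,
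$$\langle v,Rf(y)\rangle=\mathbb E\big\langle\nabla f(Y_1)-Q\nabla f(y),\,v_1-v\big\rangle+\big\langle Q\nabla f(y),\,\mathbb Ev_1-v\big\rangle,$$
which gives (12). ∎

The next lemma expresses the gradient of $Q^kf$ as a sum of conditional expectations, with constants that do not depend on the dimension of the range of $f$.

**Lemma 3.** *Let $f\in C_b^\infty$ be vector-valued, and let $l\le n$. There are $g_0,\dots,g_l\in C_b^\infty$ such that*
$$\nabla Q^{l-i}f=\sum_{q=i}^lQ^{q-i}g_q\quad(0\le i\le l),\qquad \sum_{q=0}^l\|g_q(Y_q)\|\le C\|\nabla f(Y_l)\|. \tag{13}$$
*Moreover, for $i<l$,*
$$\|\nabla Q^{l-i}f(Y_i)\|\le\frac{C\,\|f(Y_l)\|}{\sqrt{(l-i)h}}. \tag{14}$$

*Proof.* Put $f_j=Q^{l-j}f$, $g_l=\nabla f$, and $g_q=Rf_{q+1}$ for $q<l$. Iterating $\nabla f_j=Q\nabla f_{j+1}+g_j$ gives the identity in (13).

Suppose first that $f$ is real-valued. Let
$$p_j=\nabla f_j(Y_j),\qquad \bar p_j=\mathbb E[p_{j+1}\mid\mathcal F_j],\qquad e_j=\|p_{j+1}\|^2-\|\bar p_j\|^2 .$$
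Then $p_j=\bar p_j+g_j(Y_j)$, and (12) gives
$$\|g_j(Y_j)\|\le C\sqrt{he_j}+Ch\|\bar p_j\|. \tag{15}$$
By Young's inequality, $\|p_j\|^2\le(1+Ch)\|\bar p_j\|^2+(\frac12+Ch)e_j$, where we take the two constants equal. Substituting $\|\bar p_j\|^2=\|p_{j+1}\|^2-e_j$ yields
$$\|p_j\|^2\le(1+Ch)\|p_{j+1}\|^2-\tfrac12e_j .$$
Since $lh\le1$, it follows that $\|p_i\|\le C\|p_j\|$ for $i\le j$ and that $\sum_je_j\le C\|p_l\|^2$. Combining these bounds with (15), we get
$$\sum_{q<l}\|g_q(Y_q)\|^2\le Ch\,\|\nabla f(Y_l)\|^2. \tag{16}$$
Next, for $i\le j<l$, the bound (11) gives
$$\|p_i\|^2\le C\|p_j\|^2\le\frac Ch\big(\|f_{j+1}(Y_{j+1})\|^2-\|f_j(Y_j)\|^2\big).$$
Summing over $j$ proves the square of (14).

Both (16) and the square of (14) add over the coordinates of $f$, so they hold for vector-valued $f$. The bound in (13) follows from (16) by the Cauchy–Schwarz inequality and $lh\le1$. ∎

## 4 Controlling the Wasserstein Speed: Proof of Proposition 1

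### 4.1 Intuition

Let $u_i=Q^{m-i}\varphi$. A change in the covariance at step $i$ affects $\mathbb E\varphi(Y_m)$ through $\nabla^2u_i(Y_i)$. If these Hessians formed a martingale, we could replace them all by the last one. Only the sum of the changes would then matter, and the $\Delta_j$ would be allowed to cancel.

The Hessians are not a martingale, and differentiating the chain twice would bring in $\nabla^2a$. Instead we use Lemma 3 twice. The first use writes $\nabla u_i$ as a sum of terms $Q^{l-i}g_l$, where only the $L^2$ norm of $g_l$ is controlled. The second use shows that the gradient of each term is a sum of martingales, as long as $i$ stays away from $l$.

### 4.2 Upper bound via two gradient expansions

Given $Y_0'$, the vector $Y_1$ is Gaussian, with mean and covariance affine in $\theta$. For $f\in C_b^\infty$, this gives
$$\partial_\theta Qf(y)=\mathbb E_y\big[\langle\nabla f(Y_1),\Delta_0^b\rangle+\tfrac12\langle\nabla^2f(Y_1),\Delta_0^a\rangle\big].$$
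By the product rule and the Markov property,
$$\frac d{d\theta}\mathbb E\varphi(Y_m)=\sum_{i=1}^m\mathbb E\Big[\langle\nabla u_i(Y_i),\Delta^b_{i-1}\rangle+\tfrac12\langle\nabla^2u_i(Y_i),\Delta^a_{i-1}\rangle\Big]. \tag{17}$$
Lemma 3, applied to $\varphi$ at time $m$, provides vector fields $g_l$ with
$$\nabla u_i=\sum_{l=i}^mQ^{l-i}g_l,\qquad \sum_l\|g_l(Y_l)\|\le C\|\nabla\varphi(Y_m)\|. \tag{18}$$
Insert this identity and its derivative in (17). The right side becomes $\sum_{l=1}^m(I_l^b+\frac12I_l^a)$, where
$$I_l^b=\sum_{i=1}^l\mathbb E\big\langle Q^{l-i}g_l(Y_i),\Delta^b_{i-1}\big\rangle,\qquad I_l^a=\sum_{i=1}^l\mathbb E\big\langle\nabla Q^{l-i}g_l(Y_i),\Delta^a_{i-1}\big\rangle .$$

**The drift term.** Since $\Delta_{i-1}$ is $\mathcal F_i$-measurable,
$$|I_l^b|=\Big|\mathbb E\Big\langle g_l(Y_l),\sum_{i=1}^l\Delta^b_{i-1}\Big\rangle\Big|\le\|g_l(Y_l)\|\,\Omega(n). \tag{19}$$

**The covariance term with $i=l$.** The matrices $\Delta^a_{l-1}$ and $\tilde a_{l-1}\succeq I$ are independent of $\zeta_{l-1}$. Gaussian integration by parts in $\zeta_{l-1}$ gives
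$$\big|\mathbb E\langle\nabla g_l(Y_l),\Delta^a_{l-1}\rangle\big|=\sqrt{\tfrac2h}\,\Big|\mathbb E\big\langle g_l(Y_l),\Delta^a_{l-1}\tilde a_{l-1}^{-1/2}\zeta_{l-1}\big\rangle\Big|\le\sqrt{\tfrac2h}\,\|g_l(Y_l)\|\,\Omega(1). \tag{20}$$

**The covariance terms with $i<l$.** Partition these indices into the intervals
$$K_s=\{i\ge1:\ l-2s<i\le l-s\},$$
where $s<l$ is a power of two. Fix $s$, and apply (13) to $f=Q^sg_l$ at time $l-s$. This gives matrix fields $\tilde g_q$ such that
$$\nabla Q^{l-i}g_l=\sum_{q=i}^{l-s}Q^{q-i}\tilde g_q\qquad(i\le l-s).$$
By (13) and then (14),
$$\sum_q\|\tilde g_q(Y_q)\|\le C\|\nabla Q^sg_l(Y_{l-s})\|\le\frac{C\|g_l(Y_l)\|}{\sqrt{sh}}.$$
Using the Markov property and exchanging the two sums, we obtain
$$\Big|\sum_{i\in K_s}\mathbb E\big\langle\nabla Q^{l-i}g_l(Y_i),\Delta^a_{i-1}\big\rangle\Big|
=\Big|\sum_{q\in K_s}\mathbb E\Big\langle\tilde g_q(Y_q),\sum_{i\in K_s,\ i\le q}\Delta^a_{i-1}\Big\rangle\Big|
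\le C\|g_l(Y_l)\|\frac{\Omega(s)}{\sqrt{sh}}. \tag{21}$$

Sum (21) over $s$, add (19) and (20), and sum over $l$ using (18). This proves Proposition 1. ∎

## 5 Quadrature Estimates

In this section we abbreviate $\mathcal E=\mathcal E(h,n)$.

### 5.1 Proof of Proposition 2

For an interval $I\subset\{0,\dots,n-1\}$ with first element $j_0$, let
$$S_I:=\mathbb E\Big[\sum_{j\in I}\Delta_j\,\Big|\,\mathcal F_{j_0}\Big].$$

**Lemma 4.** *If $I$ has $s$ elements, then $\|S_I\|\le CD(x)\big(h\sqrt{sh}+sh\,\mathcal E\big)$.*

*Proof.* By the Markov property,
$$S_I=\frac h2\sum_{j=0}^{s-1}\mathbb E_y\big[F(Y_j)-F(Y_j')\big]\quad\text{evaluated at }y=Y_{j_0}.$$
Consider the chain started at $y$. The law of $Y_j$ is within $\mathcal ED(y)$ of $P_{jh}(y,\cdot)$ in $W_2$. The point $Y_j'$ is obtained from $Y_j$ by one Euler step of length $h/2$. By Lemma 1(a,b), its law is within $C(\mathcal E+h)D(y)$ of $P_{jh+h/2}(y,\cdot)$. Since $F$ is Lipschitz, Lemma 1(c) now gives
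$$\big|\mathbb E_y[F(Y_j)-F(Y_j')]\big|\le CD(y)\Big(\sqrt{jh+h/2}-\sqrt{jh}+\mathcal E+h\Big).$$
The sum over $j<s$ is at most $CD(y)(\sqrt{sh}+s\mathcal E+sh)$. To conclude, use $sh\le\sqrt{sh}$ and $\|D(Y_{j_0})\|\le CD(x)$. ∎

Now let $I$ have $2^p$ elements. For $0\le q\le p$, let $\mathcal I_q$ be the partition of $I$ into consecutive intervals of $2^q$ elements. If $q\ge1$ and $K\in\mathcal I_q$, write $K',K''$ for the two halves of $K$. Then
$$\sum_{j\in I}\Delta_j=\sum_{j\in I}\big(\Delta_j-S_{\{j\}}\big)+\sum_{q=1}^p\sum_{K\in\mathcal I_q}\big(S_{K'}+S_{K''}-S_K\big)+S_I .$$
The term indexed by $K$ has conditional mean zero at the start of $K$ and is measurable at the end of $K$. For fixed $q$, these terms are therefore orthogonal in $L^2$. The terms of the first sum are orthogonal for the same reason, and each has norm at most $\|\Delta_j\|\le Ch^{3/2}D(x)$. Lemma 4 gives
$$\Big\|\sum_{j\in I}\Delta_j\Big\|\le CD(x)\sum_{q=0}^p2^{(p-q)/2}\big(h\sqrt{2^qh}+2^qh\,\mathcal E\big)\le CD(x)\Big((p+1)h\sqrt{2^ph}+2^ph\,\mathcal E\Big).$$
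A general interval is a disjoint union of intervals whose lengths are distinct powers of two. Summing the resulting geometric series proves (9). ∎

### 5.2 Proof of Theorem 2

Fix $m\le n$, and let $\lambda_\theta$ be the law of $Y_m$. Propositions 1 and 2 show that, for all $\theta$ and all $\varphi\in C_c^\infty$,
$$\Big|\frac d{d\theta}\int\varphi\,d\lambda_\theta\Big|\le\Gamma\,\|\nabla\varphi\|_{L^2(\lambda_\theta)},\qquad \Gamma:=C_0D(x)\big(h\log^2(2n)+\sqrt{nh}\,\mathcal E\big),$$
where $C_0\ge1$ is universal. Hence every $\Phi\in C_c^\infty((0,1)\times\mathbb R^d)$ satisfies
$$\Big|\iint\partial_\theta\Phi\,d\lambda_\theta\,d\theta\Big|\le\Gamma\,\|\nabla\Phi\|_{L^2(d\lambda_\theta\, d\theta)}.$$
By the Riesz representation theorem, there is a vector field $w$ of norm at most $\Gamma$ in $L^2(d\lambda_\theta\,d\theta)$ that solves $\partial_\theta\lambda_\theta+\nabla\cdot(w_\theta\lambda_\theta)=0$ in the sense of distributions. A weakly continuous solution of this equation satisfies $W_2(\lambda_0,\lambda_\theta)\le\int_0^\theta\|w_u\|_{L^2(\lambda_u)}du$ [AGS08, Theorem 8.3.1]. Thus $W_2(\lambda_0,\lambda_\theta)\le\Gamma$.

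The chain with step $h$ and $\theta=0$ has the same law at index $m$ as the chain with step $h/2$ and $\theta=1$ has at index $2m$. The triangle inequality therefore gives
$$\mathcal E(h,n)\le\mathcal E(h/2,2n)+C_0h\log^2(2n)+C_0\sqrt{nh}\,\mathcal E(h,n).$$
Suppose that $nh\le t_0:=(5C_0)^{-2}$. Since $\mathcal E(h,n)$ is finite, we may absorb the last term:
$$\mathcal E(h,n)\le\tfrac54\big(\mathcal E(h/2,2n)+C_0h\log^2(2n)\big).$$
Halving $h$ and doubling $n$ leaves $nh$ unchanged, so this inequality can be iterated. After $k$ iterations the remainder is
$$(\tfrac54)^k\,\mathcal E(2^{-k}h,2^kn)\le C(\tfrac54)^k2^{-k/2}\sqrt h,$$
which tends to zero. Consequently,
$$\mathcal E(h,n)\le Ch\sum_{k\ge0}(\tfrac58)^k\log^2(2^{k+1}n)\le Ch\log^2(2n).$$
Taking $\theta=1$ proves (5) when $nh\le t_0$.

It remains to treat $t_0<nh\le1$. If $h>t_0$, then (5) follows from Lemma 1(b). Otherwise, split the steps into at most $1+2/t_0$ groups, each of duration at most $t_0$. Replace the scheme by the diffusion one group at a time. By the case just proved and Lemma 1(a,b), each replacement moves the final law by at most $Ch\log^2(2n)D(x)$ in $W_2$. ∎

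## 6 From Wasserstein Distance to KL Divergence: Proof of Theorem 1

We need three lemmas. The first is the shifted chain rule of Altschuler and Chewi [AC24].

**Lemma 5.** *Let $K,P$ be Markov kernels with $D_{\mathrm{KL}}(K(x,\cdot)\|P(y,\cdot))\le\kappa(x,y)$ for all $x,y$. If $(X,Y)$ is a coupling of $\lambda$ and $\nu$, then for every law $\pi$,*
$$D_{\mathrm{KL}}(\lambda K\|\pi P)\le D_{\mathrm{KL}}(\nu\|\pi)+\mathbb E\,\kappa(X,Y).$$

*Proof.* For bounded $f$, two applications of the Donsker–Varadhan formula give
$$\mathbb E\,Kf(X)\le\mathbb E\log Pe^f(Y)+\mathbb E\kappa(X,Y)\le\log\int Pe^f\,d\pi+D_{\mathrm{KL}}(\nu\|\pi)+\mathbb E\kappa(X,Y).$$
Move the logarithm to the left and take the supremum over $f$. ∎

The second is the log-Harnack inequality, in its equivalent entropy form.

**Lemma 6** ([Wan11, Theorem 1.1]). *Suppose that $b$ and $\sigma=a^{1/2}$ are Lipschitz, that $a\succeq I$, and that*
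$$|\sigma(x)-\sigma(y)|^2+2\langle b(x)-b(y),x-y\rangle\le k|x-y|^2$$
*for some $k>0$ and all $x,y$. Then*
$$D_{\mathrm{KL}}\big(P_t(x,\cdot)\|P_t(y,\cdot)\big)\le\frac{k\,|x-y|^2}{2(1-e^{-kt})}.$$

By (10) we may take $k=3$. For $t\le1$, the bound is then at most $C|x-y|^2/t$. The third lemma, proved in Appendix B, compares one short Euler step with the diffusion.

**Lemma 7.** *For $0<\delta\le1/d$ and all $x,y$,*
$$D_{\mathrm{KL}}\Big(\mathcal N\big(x+\delta b(x),\delta a(x)\big)\,\Big\|\,P_\delta(y,\cdot)\Big)\le C\Big(\frac{|x-y|^2}\delta+\delta\,d\,V(x)\Big).$$

We now combine these with Theorem 2. Write $\ell=\log(1/\eta)$ and $\tau_{M+J+1}=\delta$. Note that $\tau\in[\frac13,1]$ and $\tau_{j+1}\ge\tau_j/2$.

Let $\hat\pi^{j}$ and $\pi^{j}$ be the laws of the scheme and of the diffusion at the end of block $j$, with $\hat\pi^0=\pi_0$. Define the auxiliary law $\nu^j=\hat\pi^{j-1}P_{\tau_j}$, so that $\nu^1=\pi^1$. Block $j$ has $n_j\le2/\eta$ steps, each of length at most $\eta(\tau_j/\tau)^{2/3}$. Theorem 2 and the convexity of $W_2^2$ give
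$$r_j:=\frac{W_2^2(\hat\pi^j,\nu^j)}{\tau_{j+1}}\le C\eta^2\ell^4\,\bar V\,(\tau_j/\tau)^{1/3}. \tag{22}$$

For $1\le j<M+J$, apply Lemma 5 with $K=P=P_{\tau_{j+1}}$ and an optimal coupling of $\hat\pi^j$ and $\nu^j$. By Lemma 6,
$$D_{\mathrm{KL}}(\nu^{j+1}\|\pi^{j+1})\le D_{\mathrm{KL}}(\nu^j\|\pi^j)+Cr_j .$$
For the final step, take $K$ to be the Euler kernel and $P=P_\delta$. Since $\delta\le\eta^2/d$, Lemmas 5 and 7 give
$$D_{\mathrm{KL}}(\hat\pi_T\|\pi_T)\le D_{\mathrm{KL}}(\nu^{M+J}\|\pi^{M+J})+Cr_{M+J}+C\eta^2\bar V. \tag{23}$$
Finally, $\sum_j(\tau_j/\tau)^{1/3}\le M+4\le CT$. Adding these inequalities and undoing the normalization $L=1$ proves (3). ∎

## 7 Discussion

For an elliptic diffusion with Lipschitz coefficients, the Euler–Maruyama scheme on a graded mesh has KL error $\tilde O(\eta^2dT)$. State dependence of the noise thus costs at most logarithmic factors relative to the rate that is already unavoidable for additive noise. It does force a refinement of the final steps.

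Three questions remain open here. We do not know whether the logarithms in (3) and (5) are needed. Assumption 2 allows $a$ to grow only linearly, which excludes mirror maps such as the logarithmic barrier; these seem to call for an affine-invariant form of Lemma 3. Finally, Theorem 3 concerns the Euler scheme only, and other schemes may depend more mildly on the dimension.

## Appendix A: Proof of Lemma 1

**Part (a).** By convexity, $|\tilde b_u|^2+\operatorname{tr}\tilde a_u$ is at most a convex combination of values $V(Z_r)$ with $r\le u$. The Cauchy–Schwarz inequality, the Itô isometry and the Lipschitz property of $D$ give
$$\|Z_t-Z_s\|^2\le2\int_s^t\mathbb E\big[|\tilde b_u|^2+\operatorname{tr}\tilde a_u\big]du\le C\int_s^t\Big(V(x)+\sup_{r\le u}\|Z_r-x\|^2\Big)du .$$
Taking $s=0$ and applying Grönwall's inequality yields $\sup_{r\le1}\|Z_r-x\|\le CD(x)$. Both claims follow.

**Part (b).** By (a) and (10),
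$$\|\tilde b_u-b(Z_u)\|+\|\tilde a_u^{1/2}-a(Z_u)^{1/2}\|\le C\sqrt h\,D(x).$$
Hence
$$\|Z_t-X_t\|^2\le C|x-y|^2+C\int_0^t\big(\|Z_u-X_u\|^2+hV(x)\big)du,$$
and Grönwall's inequality applies again.

**Part (c).** Put $\sigma=a^{1/2}$. For $t\in[0,1]$, let $Z^t$ solve
$$Z_v^t=x+t\int_0^vb(Z_u^t)\,du+\sqrt t\int_0^v\sigma(Z_u^t)\,dB_u,\qquad 0\le v\le1,$$
with the same Brownian motion for all $t$. By Brownian scaling, $Z_v^t$ has law $P_{tv}(x,\cdot)$, so $\|D(Z_v^t)\|\le CD(x)$. Subtract the equations for $t$ and $s$, and use $t-s\le2(\sqrt t-\sqrt s)$. This gives
$$\|Z_v^t-Z_v^s\|^2\le C(\sqrt t-\sqrt s)^2V(x)+C\int_0^v\|Z_u^t-Z_u^s\|^2du .$$
Apply Grönwall's inequality and set $v=1$. ∎

## Appendix B: Proof of Lemma 7

KL divergence is jointly lower semicontinuous under weak convergence, so we may again assume that $F$ is smooth with bounded derivatives. For $0\le t\le\delta$, let $q_t=\mathcal N(m_t,\Sigma_t)$, where
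$$m_t=y+\frac t\delta(x-y)+t\,b(x),\qquad \Sigma_t=t\Big[\Big(1-\frac t\delta\Big)a(y)+\frac t\delta\,a(x)\Big]\succeq tI .$$
Then $q_0$ is the point mass at $y$, and $q_\delta$ is the Gaussian law in the lemma.

Fix $f\in C_c^\infty$ and put $u_t=\log P_{\delta-t}e^f$. This function has bounded first and second spatial derivatives. By Kolmogorov's equation,
$$\partial_tu+\langle b,\nabla u\rangle+\tfrac12\langle a,\nabla^2u\rangle+\tfrac12\langle\nabla u,a\nabla u\rangle=0 .$$
For $t>0$, differentiating and then integrating by parts gives
$$\begin{aligned}
\frac d{dt}\int u_t\,dq_t&=\int\Big[\langle\dot m_t-b,\nabla u_t\rangle-\tfrac12\langle a-\dot\Sigma_t,\nabla^2u_t\rangle-\tfrac12\langle\nabla u_t,a\nabla u_t\rangle\Big]dq_t\\
&=\int\Big[\langle w_t,\nabla u_t\rangle-\tfrac12\langle\nabla u_t,a\nabla u_t\rangle\Big]dq_t\ \le\ \frac12\int|w_t|^2dq_t ,
\end{aligned}$$
where
$$w_t=\dot m_t-b+\tfrac12\nabla\cdot a+\tfrac12(a-\dot\Sigma_t)\nabla\log q_t .$$
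Integrate over $t$ and take the supremum over $f$. The Donsker–Varadhan formula yields
$$D_{\mathrm{KL}}\big(q_\delta\|P_\delta(y,\cdot)\big)\le\frac12\int_0^\delta\!\!\int|w_t|^2\,dq_t\,dt. \tag{24}$$

Let $r=|x-y|$ and $Z\sim q_t$. The Lipschitz conditions give
$$|\dot m_t-b(Z)|\le\frac{2r}\delta+|Z-y|,\qquad |\nabla\cdot a|\le d,\qquad |a(Z)-\dot\Sigma_t|\le|Z-y|+\frac{2t}\delta r .$$
We have $\operatorname{tr}\Sigma_t\le t(D(x)+2r)^2$ and $\operatorname{tr}\Sigma_t^{-1}\le d/t$. Gaussian fourth moments therefore satisfy
$$\big(\mathbb E|Z-y|^4\big)^{1/4}\le C\Big(\frac t\delta r+\sqrt t\,(D(x)+r)\Big),\qquad \big(\mathbb E|\nabla\log q_t(Z)|^4\big)^{1/4}\le C\sqrt{d/t}.$$
By the Cauchy–Schwarz inequality,
$$\|w_t(Z)\|\le C\Big(\frac r\delta+d+\sqrt{dt}\,\frac r\delta+\sqrt d\,(D(x)+r)\Big)\le C\Big(\frac r\delta+\sqrt d\,D(x)\Big).$$
The last step uses $d\delta\le1$ and $D\ge\sqrt d$. Substituting in (24) completes the proof. ∎

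## Appendix C: Moment Bound and Proof of Corollary 1

**Proof of (4).** Assumptions 1 and 3 force $\mu\le L$. Assumption 2 gives
$$\operatorname{tr}a(x)\le\operatorname{tr}a(0)+\sqrt{Ld}\,|x|\le\operatorname{tr}a(0)+\frac\mu2|x|^2+\frac{Ld}{2\mu}.$$
Also $|b(x)|^2\le2|b(0)|^2+2L^2|x|^2$. Expanding the square in (2), for a step $h\le\mu/(4L^2)$, we find
$$\mathbb E|\hat X_{k+1}|^2\le(1-\mu h)\,\mathbb E|\hat X_k|^2+h\Big(2\beta+V(0)+\frac{Ld}{2\mu}\Big).$$
Hence $L\,\mathbb E|\hat X_k|^2\le CV_\star$ for all $k$. Since $V(x)\le2V(0)+3L|x|^2$, the bound (4) follows.

**Proof of Corollary 1.** Take $L=1$ and use the notation of Section 6. The log-Sobolev inequality implies $D_{\mathrm{KL}}(\nu P_t\|\gamma)\le e^{-\rho t}D_{\mathrm{KL}}(\nu\|\gamma)$ for every $\nu$ [BGL14, Theorem 5.2.1]. Let $H_j=D_{\mathrm{KL}}(\nu^j\|\gamma)$, so that $H_1\le e^{-\rho\tau}D_{\mathrm{KL}}(\pi_0\|\gamma)$.

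Put $t=\tau_{j+1}/2$. Apply Lemma 5 with $K=P=P_t$, $\lambda=\hat\pi^jP_t$, $\nu=\nu^jP_t$ and $\pi=\gamma$. By Lemmas 1(b) and 6,
$$H_{j+1}\le D_{\mathrm{KL}}(\nu^jP_t\|\gamma)+Cr_j\le e^{-\rho\tau_{j+1}/2}H_j+Cr_j .$$
Since $\tau\ge1/3$, $\rho\le1$ and $M\tau\ge T/2$, the bound (22) gives
$$H_M\le e^{-\rho T/4}D_{\mathrm{KL}}(\pi_0\|\gamma)+C\eta^2\ell^4\bar V/\rho .$$
The remaining blocks add at most $C\eta^2\ell^4\bar V$. So does the final step, by the argument for (23) with reference law $\gamma$. Together with (4), this proves (6).

For the iteration bound, take $T=\tilde O(1/\rho)$, and take $\eta$ equal to $\varepsilon\sqrt{\rho/V_\star}$ divided by a polylogarithmic factor. The constraint $\eta\le\mu/4$ can be met because $V_\star\ge\mu^{-2}$. ∎

## Appendix D: Proof of Theorem 3

In each part, the $d$-dimensional example is a product of independent copies of an example in dimension one or two. The KL divergence adds over the copies, the Lipschitz constants do not change, and the bound $\bar V\le Cd$ is immediate.

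**Part (a).** In the plane, take $a=I$ and $b(z,y)=(-z,|z|)$, with $z_0\sim\mathcal N(0,\frac12)$ and $y_0=0$. The process $z_t$ is stationary. For the scheme, $\hat z_k\sim\mathcal N(0,\frac12+w_k)$, where
$$w_0=0,\qquad w_{k+1}=(1-\eta_k)^2w_k+\eta_k^2/2 .$$
Thus $0\le w_k\le\frac12$. On $[0,T/2]$ the steps have a common length $h\in[0.4\eta,\eta]$, and there $w_k\ge\frac h4(1-e^{-2kh})$. So $w_k\ge c\eta$ on a set of steps of total length at least $T/8$. It follows that
$$\mathbb E\hat y_T-\mathbb Ey_T=\sqrt{2/\pi}\,\sum_k\eta_k\Big(\sqrt{\tfrac12+w_k}-\sqrt{\tfrac12}\Big)\ge c\,\eta T .$$
The variable $y_T$ is a $C\sqrt T$-Lipschitz function of $z_0$ and of the Brownian path, in the Cameron–Martin norm. By Gaussian concentration, $\log\mathbb Ee^{s(y_T-\mathbb Ey_T)}\le CTs^2$ for all $s$. The Donsker–Varadhan formula now shows that the KL divergence is at least $c(\eta T)^2/T$.

**Part (b).** On the line, take $a=1$, $b(x)=-x$ and $X_0=1$. Since $\sum_k\eta_k=1$, we have $\sum_k\eta_k^2\ge1/N$. The mean of the scheme is therefore
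$$\prod_k(1-\eta_k)\le\exp\Big(-1-\frac12\sum_k\eta_k^2\Big)\le e^{-1-1/(2N)} .$$
The exact law is Gaussian with mean $e^{-1}$ and variance less than $\frac12$. The KL divergence is at least the squared difference of the means, which is at least $c/N^2$.

**Part (c).** On the line, take $b=0$ and
$$a(x)=2+\omega^{-1}\sin(\omega x),\qquad \omega^2=\frac{2\log(1/\eta)}\eta .$$
Let $\pi_0$ have density proportional to $1/a$ on $[0,2\pi/\omega]$. Then $X_t$ modulo $2\pi/\omega$ is stationary. Since
$$\int_0^{2\pi}\frac{\sin u}{2+\omega^{-1}\sin u}\,du=-\frac1{2\omega}\int_0^{2\pi}\frac{\sin^2u}{2+\omega^{-1}\sin u}\,du\le-\frac\pi{6\omega},$$
and the normalizing integral is at most $2\pi$, we have $\mathbb E\sin(\omega X_T)\le-1/(12\omega)$.

Given the past, the last step of the scheme is Gaussian with variance at least $\eta$. The final iterate $\hat X_N$ therefore satisfies $|\mathbb E\sin(\omega\hat X_N)|\le e^{-\omega^2\eta/2}=\eta$. For small $\eta$ this is at most $1/(24\omega)$. By Pinsker's inequality, the KL divergence is at least $c/\omega^2$, which is of order $\eta/\log(1/\eta)$. ∎
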